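# Complete G₂-manifolds with T³-symmetry and non-constant orbit volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Zhou classified complete torsion-free G₂-structures with T³-symmetry whose orbits have constant volume. We remove the volume hypothesis for non-isotropic orbits. The universal cover is then the product of $\mathbb R^3$ with a hyperkähler 4-manifold, and the action is by translations twisted by one triholomorphic Killing field. For isotropic orbits we prove a splitting theorem with no volume hypothesis. We also show that the multi-moment map is a global homeomorphism when the orbit volume grows slowly.

## 1. Introduction

Throughout, $(M,\varphi)$ is a complete connected 7-manifold with a torsion-free G₂-structure, invariant under an effective action of $T^3$. Let $N$ be its universal cover. We regard the Lie algebra $\mathfrak g$ of $T^3$ as a space of vector fields on $M$ or $N$. For a basis $U_1,U_2,U_3$ put
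$$c=\varphi(U_1,U_2,U_3),\qquad V=|U_1\wedge U_2\wedge U_3|.$$
The function $c$ is constant, and the orbits are *isotropic* if $c=0$. The volume of a principal orbit is a fixed multiple of $V$. When $c\neq0$, an orbit is associative exactly when $V=|c|$ on it.

Let $k$ be the rank of the image of $\pi_1(T^3)\to\pi_1(M)$, and let $\Lambda\subset\mathfrak g$ be its kernel. The group $G=\mathfrak g/\Lambda\cong T^{3-k}\times\mathbb R^k$ acts effectively and properly on $N$.

### Previous results

Yao and Zhou [YZ] showed that **if $V$ is constant**, there are three possibilities:

- the orbits are associative, and $M$ is covered by the product of $T^3$ with a hyperkähler 4-manifold;
- the orbits are neither associative nor isotropic, and $M$ is flat;
- the orbits are isotropic, and $M$ is flat.

Their proofs reduce to a Liouville theorem of Fine and Yao [FY]. They expect that the volume hypothesis can be removed when $c\ne0$. They leave open whether associative and non-associative orbits can coexist in the torsion-free case.

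When $c=0$, Madsen and Swann [MS, Theorem 4.5] proved that the multi-moment map induces a *local* homeomorphism from the orbit space to $\mathbb R^4$. They verified that it is a global homeomorphism in examples.

### New results

**Theorem A.** *Suppose $c\neq0$. Then there is a complete hyperkähler 4-manifold $(Y,\omega_1,\omega_2,\omega_3)$ with*
$$N=\mathbb R^3\times Y,\qquad \varphi=dt^{123}-\sum_i dt^i\wedge\omega_i,$$
*and $\mathfrak g$ has a basis $\partial_1,\ \partial_2,\ \partial_3+K$, where $K$ is a triholomorphic Killing field on $Y$. The orbit through $(t,y)$ is associative if and only if $K(y)=0$. If no orbit is associative, then $M$ is flat.*

Conversely, any $Y$ with a triholomorphic circle action gives such an action on $T^3\times Y$, with $V^2=1+|K|^2$. For $\mathbb C^2$, Eguchi–Hanson or Taub–NUT, the circle has fixed points. So **associative and non-associative orbits do coexist** on complete G₂-manifolds. Theorem A says that twisting by a field with zeros is the only case to be added to the non-isotropic list of [YZ].

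**Theorem B.** *Suppose $c=0$. Then the parallel fields in $\mathfrak g$ form a subspace of dimension exactly $k$. In particular, $N$ is the product of $\mathbb R$ and a Calabi–Yau threefold if $k\ge1$, it is the product of $\mathbb R^3$ and a hyperkähler 4-manifold if $k\geq2$, and it is flat if $k=3$.*

**Theorem C.** *There is a universal $\varepsilon_0>0$ with the following property. Suppose $c=0$ and*
$$\liminf_{r\to\infty}\frac{\log\sup_{B(p,r)}V}{\log r}<\varepsilon_0 .$$
*Then the multi-moment map induces a homeomorphism $N/G\to\mathbb R^4$. If moreover all orbits are 3-dimensional, then $M$ is flat.*

The last assumption is needed for flatness, since $V$ is bounded on $T^2\times\mathbb R\times\text{Taub–NUT}$. Theorems A and C contain the trichotomy of [YZ]. Theorems A and B give the following.

**Corollary.** *If $M$ has restricted holonomy G₂, then all orbits are isotropic, so $M$ is locally toric, and $\pi_1(T^3)\to\pi_1(M)$ has finite image.*

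We do not classify the isotropic case in general. In particular, we do not decide whether the growth condition in Theorem C is necessary.

The proof of Theorem A runs as follows. A Hardy inequality controls the Killing fields at every scale (§3). A Liouville lemma (§4) and the Brunn–Minkowski inequality (§5) then show that, unless two generators are parallel, the orbit space is at most 2-dimensional at large scales. An entropy argument turns this into parabolicity, which contradicts the Hardy inequality (§6).

## 2. Standard tools

Both $M$ and $N$ are Ricci-flat. We write $\operatorname{av}_B$ for the average over $B$, and $P_t$ for the heat semigroup. We use volume doubling, the $L^1$ Poincaré inequality, and the following facts for $\mathrm{Ric}\geq0$.

**(T1) Segment inequality** [CC]. Let $F\geq0$ and $A_1,A_2\subset B(q,r)$. Let $\gamma_{xy}$ denote a minimal geodesic from $x$ to $y$. Then
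$$\operatorname{av}_{A_1\times A_2}\int_{\gamma_{xy}}F\le Cr\,\frac{|B(q,r)|}{\min_i|A_i|}\operatorname{av}_{B(q,2r)}F .$$

**(T2) Heat kernel and mean values** [LY, Li]. The heat kernel has two-sided Gaussian bounds. In particular, $\operatorname{av}_{B(q,R\sqrt t)}F\le C(R)P_tF(q)$ for $F\ge0$. Positive harmonic functions are constant. A nonnegative superharmonic $F$ satisfies $F\geq P_tF$. A nonnegative subharmonic $F$ satisfies $\sup_{B(q,r)}F\le C\operatorname{av}_{B(q,2r)}F$, and if it is bounded, then $P_tF\to\sup F$ as $t\to\infty$.

**(T3) Semigroup estimates** [BGL].
$$|\nabla P_th|+C^{-1}\sqrt t\,|\Delta P_th|\le 2\operatorname{Lip}h,\qquad |\nabla P_th|\le \min\{\operatorname{Lip}h,\ t^{-1/2}\sup|h|\},$$
$$\|P_th-h\|_{L^1}\le C\sqrt t\,\|\nabla h\|_{L^1}.$$

Integrations by parts against the heat kernel are justified by its Gaussian bounds and by cutoffs with $R|\nabla\chi|+R^2|\Delta\chi|\le C$ [CC].

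Fix $p\in N$. Put $B_r=B(p,r)$ and $\mathbb E_t[F]=P_tF(p)$. The constants in estimates (3.1)–(3.4) are universal. Later constants may depend on fixed data, but never on the scale.

## 3. Estimates for the Killing fields

### Local identities

For $U\in\mathfrak g$, the endomorphism $T=\nabla U$ lies in $\mathfrak g_2$. Its eigenvalues are $0,\pm ia_1,\pm ia_2,\pm ia_3$ with $a_1+a_2+a_3=0$. Hence
$$|Tv|^2\le\tfrac13|T|^2|v|^2. \tag{3.1}$$
Since the fields commute and are Killing,
$$\nabla_{U}U'=\nabla_{U'}U,\qquad \langle\nabla_UU',U''\rangle=0\qquad (U,U',U''\in\mathfrak g). \tag{3.2}$$

Let $\mathfrak p\subset\mathfrak g$ be the subspace of parallel fields. For $Z\in\mathfrak p$ and $U\in\mathfrak g$, the function $\langle U,Z\rangle$ is constant by (3.2). So there is a splitting $\mathfrak g=W\oplus\mathfrak p$ that is orthogonal at every point.

By Cartan's formula there are functions $\nu^i,\mu$ on $N$ with
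$$d\nu^i=\varphi(U_j,U_l,\cdot)\quad (ijl\text{ cyclic}),\qquad d\mu={*\varphi}(U_1,U_2,U_3,\cdot).$$
When $c=0$, the map $\Phi=(\nu,\mu)$ is the multi-moment map.

These functions are harmonic. Indeed, an element of $\mathfrak g_2$ contracts to zero with $\varphi$, which gives $\Delta\nu^i=0$. It contracts to a multiple of itself with $*\varphi$, which gives $\Delta\mu=0$ by (3.2).

We call $U_i,\nabla\nu^i,\nabla\mu$ the seven *basic fields*, and let $\mathcal H$ be their real span. Each $E\in\mathcal H$ is $G$-invariant and divergence-free. It is also harmonic, meaning $\nabla^*\nabla E=0$.

Put $A_{ij}=\langle U_i,U_j\rangle$. The standard cross product identities give
$$\langle\nabla\nu^i,\nabla\nu^j\rangle=(\operatorname{adj}A)_{ij},\qquad \langle\nabla\nu^i,U_j\rangle=c\,\delta^i_j,\qquad \nabla\mu\perp U_i,\nabla\nu^i,$$
$$\lambda^2:=|\nabla\mu|^2=V^2-c^2 .$$
Thus the Gram determinant of the basic fields is $\lambda^8$.

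Where $V>0$, define
$$\Theta=\sum_{i,j} (A^{-1})_{ij}\langle\nabla U_i,\nabla U_j\rangle .$$
This is independent of the basis. It satisfies $|\nabla U|\le\sqrt\Theta\,|U|$ for all $U\in\mathfrak g$, and $|\nabla\log V|\le C\sqrt\Theta$.

**Lemma 3.1 (Hardy inequality).** *For compactly supported Lipschitz $\chi$ on $M$ or $N$,*
$$\int\Theta\chi^2\le C\int|\nabla\chi|^2 .$$

*Proof.* Put $F_m=\log|U_1\wedge\dots\wedge U_m|$ and $F=F_1+F_2+F_3$. A triangular change of basis changes these functions by constants. So at a given point with $V>0$ we may assume that the vectors $U_i=e_i$ are orthonormal.

Write $T_i=\nabla U_i$. From $\Delta A_{ij}=2\langle T_i,T_j\rangle$ and $\nabla A_{ij}=-2T_ie_j$ we get
$$\Delta F_m=\sum_{i\le m}\Big(|T_i|^2-2\sum_{j\le m}|T_ie_j|^2\Big).$$
By (3.2), the $i$-th summand is the squared norm of the 2-form $T_i$ restricted to $\{e_1,\dots,e_m\}^\perp$, so it is nonnegative. Keep only the last summand, and use (3.1) and $T_me_i=T_ie_m$. This gives
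$$\Delta F_m\geq\tfrac13|T_m|^2-\sum_{i<m}|T_i|^2 .$$
Induction on $m$ yields $\Theta\le C\Delta F$. Also $|\nabla F|\le C\sqrt\Theta$.

For $\chi$ supported in $\{V>0\}$ it follows that
$$\int\Theta\chi^2\le C\int|\chi||\nabla\chi|\sqrt\Theta,$$
and Cauchy–Schwarz gives the claim. The set $\{V=0\}$ is a locally finite union of fixed sets of circles. It has codimension at least two and hence zero capacity. Fatou's lemma gives the general case. ∎

**Lemma 3.2.** *For each $r>0$ there is $x_r\in B_r$ with $V(x_r)>0$ such that the norm $|U|_r:=|U(x_r)|$ on $\mathfrak g$ satisfies*
$$\sup_{B_{Rr}}|U|\le CR^C|U|_r\quad(R\geq1),\qquad \operatorname{av}_{B_r}\Big|\log\frac V{V(x_r)}\Big|\le C. \tag{3.3}$$

*Proof.* Lemma 3.1 gives $\operatorname{av}_{B_{2r}}\Theta\le Cr^{-2}$. By (T1) we can choose $x_r$ with $V(x_r)>0$ such that $\mathcal L(y)=\int_{\gamma_{x_ry}}\sqrt\Theta$ has average at most $C$ over $B_r$.

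If $\mathcal L(y)<\infty$, the geodesic avoids $\{V=0\}$. Integrating along it gives
$$|\log V(y)-\log V(x_r)|\le C\mathcal L(y),\qquad |U(y)|\le e^{\mathcal L(y)}|U|_r .$$
This proves the second estimate. It also shows that $|U|\le C|U|_r$ on at least half of $B_r$.

For $\epsilon>0$ put $F=(|U|^2+\epsilon)^{-1/2}$. By (3.1),
$$\Delta F=-F^3|\nabla U|^2+3F^5|\nabla_UU|^2\le0 .$$
So (T2) gives $\inf_{B_{2r}}F\geq C^{-1}\operatorname{av}_{B_r}F$. Letting $\epsilon\to0$, we obtain
$$\sup_{B_{2r}}|U|\le C|U|_r\le C\sup_{B_r}|U|.$$
This holds for every $r$, and iteration gives the first estimate. ∎

In particular, $|\cdot|_1\le C|\cdot|_r$ for $r\geq1$, and $\sup_{B_{Rr}}V\le CR^CV(x_r)$.

### Normalisation

To *normalise at scale $r$* means the following. Replace $(g,\varphi)$ by $(r^{-2}g,r^{-3}\varphi)$. Choose a basis of $W$ followed by a basis of $\mathfrak p$, orthonormal at $x_r$ in the new metric. Then recompute $\nu,\mu,c,V,\lambda$ from these data.

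After normalising, each basic field $E$ satisfies, on $B_R$ with $R\geq1$,
$$|E|\le CR^C,\qquad |\nabla E|\le CR^C\sum_i|\nabla U_i|,\qquad \operatorname{av}_{B_R}\sum_i|\nabla U_i|^2\le CR^C. \tag{3.4}$$
The basic fields also form a uniformly nondegenerate frame on most of $B_1$:

**(N)** *Suppose $\lambda\not\equiv0$. For each $\eta>0$ there is $\delta>0$ such that, after normalising at any large scale, $\lambda\geq\delta$ on a proportion at least $1-\eta$ of $B_1$.*

If $c=0$ or $V$ is unbounded, the normalised constant $\pm c/V(x_r)$ tends to zero, and (N) follows from (3.3). Otherwise $\lambda^2$ is a bounded subharmonic function. By (T2) it is close to its supremum on most of any large ball, which again gives (N).

## 4. Bounded harmonic vector fields

For a harmonic vector field $E$ of polynomial growth, put $Q_t(E)=\mathbb E_t|E|^2$. We also write $Q_t$ for the associated inner product. Then
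$$\tfrac{d}{dt}Q_t(E)=2\,\mathbb E_t|\nabla E|^2,\qquad r^2\operatorname{av}_{B_{Rr}}|\nabla E|^2\le C(R)\big(Q_{2r^2}(E)-Q_{r^2}(E)\big). \tag{4.1}$$
If $E$ is bounded, $Q_t(E)$ increases to $Q_\infty(E):=\sup|E|^2$, so the right side of the inequality tends to zero. This device is familiar from the study of harmonic functions of linear growth [CCM].

**Lemma 4.1.** *If $\lambda\not\equiv0$, every bounded $G$-invariant harmonic vector field $Z$ on $N$ belongs to $\mathcal H$.*

*Proof.* Let $Z_t$ minimise $Q_t$ on the affine space $Z+\mathcal H$, with minimum $m_t$. Then $m_t$ increases to a limit $m_\infty\le\sup|Z|^2$. For $1\le s\le t$,
$$Q_1(Z_t-Z_s)\le Q_s(Z_t-Z_s)=Q_s(Z_t)-m_s\le m_\infty-m_s .$$
So $Z_t$ converges to some $Z_\infty\in Z+\mathcal H$, with
$$Q_s(Z_\infty)\le m_\infty,\qquad Q_s(Z_\infty-Z_s)\to0\quad(s\to\infty).$$
By (T2), $Z_\infty$ is bounded. Replace $Z$ by $Z_\infty$. Since $Z_s$ is $Q_s$-orthogonal to $\mathcal H$, we have, uniformly in $E\in\mathcal H$,
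$$|Q_s(Z,E)|\le o(1)\,Q_s(E)^{1/2}. \tag{4.2}$$
We show that $Z=0$.

Normalise at scale $r=\sqrt s$, rescaling $Z$ to preserve its length. Let $E$ be a basic field and put $F=\langle Z,E\rangle$. We claim that
$$|\nabla F|\le C(R)|\nabla Z|\quad\text{on }B_R .$$
For $E=U_i$, this follows from $dF(v)=\langle\nabla_vZ,U_i\rangle-\langle\nabla_{U_i}Z,v\rangle$, which uses $[Z,U_i]=0$. For $E=\nabla\nu^i$, it follows from $dF=(L_Z\varphi)(U_j,U_l,\cdot)$. The case $E=\nabla\mu$ is the same with $*\varphi$.

By (4.1) and the Poincaré inequality, $F$ is asymptotically constant in mean on each $B_R$. Its heat average tends to zero by (4.2), and its tails are controlled by (3.4). Hence $\operatorname{av}_{B_1}|F|\to0$. By (N), $|Z|\to0$ in measure on $B_1$. But by (T2), $|Z|\to\sup|Z|$ in measure. So $Z=0$. ∎

**Corollary 4.2.** *Suppose $\lambda\not\equiv0$. Let $h$ be a Lipschitz harmonic function on $N$ such that $Uh$ is constant for each $U\in\mathfrak g$. Then*
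$$h=\tau+\sum_i\eta_i\nu^i+b\mu,\qquad\text{with }\nabla\tau\in\mathfrak p\text{ and }\eta_i,b\in\mathbb R .$$

*Proof.* Apply Lemma 4.1 to $\nabla h$. A Killing field that is a gradient is parallel. ∎

Write $\exp(U)$ for the time-one flow of $U$ on $N$.

**Lemma 4.3.** *Suppose $c=0$ or $V$ is unbounded. For each fixed $a>0$,*
$$\sup\{d(p,\exp(rU)p): U\in W,\ |U|_r\le a\}=o(r).$$

*Proof.* The limit $\sigma(U)=\lim_{t\to\infty} d(p,\exp(tU)p)/t$ defines a seminorm on $\mathfrak g$, with $\sigma(U)\le d(p,\exp(U)p)$.

Suppose the claim fails along $r_j\to\infty$ and $U^{(j)}\in W$. By (3.3), a subsequence of $U^{(j)}$ converges to some $U\in W$ that is bounded on $N$. Since
$$d(\exp(r_jU^{(j)})p,\exp(r_jU)p)\le r_j|(U^{(j)}-U)(p)|,$$
we have $\sigma(U)>0$. Choose a linear form $\xi\le\sigma$ with $\xi(U)>0$. The function
$$h_0(x)=\inf_{U'\in\mathfrak g}\big(d(x,\exp(U')p)+\xi(U')\big)$$
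is finite and 1-Lipschitz, and $h_0\circ\exp(U')=h_0+\xi(U')$. By (T3), a subsequence of $P_th_0-P_th_0(p)$ converges as $t\to\infty$. The limit $h$ is Lipschitz and harmonic, with $U'h=\xi(U')$ for all $U'$.

Write $h$ as in Corollary 4.2, and view $\eta$ as an element of $\mathfrak g^*$. As $U\perp\mathfrak p$, we get
$$0<\xi(U)=c\,\eta(U).$$
This is impossible if $c=0$. If $c\ne0$, choose a basis with $U_1=U$ and $U_2,U_3\in\ker\eta$. Then $\sum\eta_i\nabla\nu^i$ is a nonzero multiple of $U_2\times U_3$. It is bounded, because it is orthogonal to $\nabla\mu$ and $\nabla(h-\tau)$ is bounded. So $V\le|U_1||U_2\times U_3|$ is bounded, a contradiction. ∎

## 5. A dimension count

**Lemma 5.1.** *Let $\gamma$ be a unit-speed geodesic of length $L$ from $x$ to $x'$, with initial vector $v$. For a smooth map $F$ to a Euclidean space and $U\in\mathfrak g$,*
$$|F(x')-F(x)-L\,dF(v)|\le L\int_\gamma|\nabla^2F|,$$
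$$d(\exp(LU)x,x')\le L|v-U(x)|+L\int_\gamma|\nabla U| .$$

*Proof.* The first estimate is Taylor's formula. For the second, the curve $s\mapsto\exp((L-s)U)\gamma(s)$ has speed $|\dot\gamma-U|\le|v-U(x)|+\int_\gamma|\nabla U|$. ∎

Let $\mathfrak k$ be the real span of $\Lambda$. A periodic field on $N$ cannot translate a function by a nonzero constant, and parallel fields on $N$ are gradients. So $\mathfrak k\subset W$. Put $\kappa=\dim(W/\mathfrak k)$.

The next proposition is a version of the principle that an $\mathbb R^\kappa$-orbit has dimension at least $\kappa$ at large scales; compare [PY].

**Proposition 5.2.** *Suppose $c=0$ or $V$ is unbounded. Normalise at scales $r_j\to\infty$, and let $D_j\subset W$ be the closed unit ball for the normalised basis. Suppose there are smooth maps $F_j$ from $N$ to a fixed Euclidean space, and a constant $C_0$, such that:*

1. *for each $U\in W$, the derivative $UF_j$ is a constant $\ell_j(U)$, and $\operatorname{rank}\ell_j\le m$;*
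2. *$\sup_{B_3}|dF_j|+\operatorname{av}_{B_3}|\nabla^2F_j|\le C_0$;*
3. *there are sets $\mathcal G_j\subset B_1$ with $|\mathcal G_j|\geq|B_1|/C_0$, and numbers $\epsilon_j\to0$, such that for each $x\in\mathcal G_j$ and unit $v\in T_xN$, some $U\in C_0D_j$ satisfies*
$$|v-U(x)|\le C_0|dF_j(v)|+\epsilon_j .$$

*Then $m\geq\kappa$.*

*Proof.* Assume $\kappa\geq1$. We choose $\delta$ small, then $s$ small, then $j$ large. Constants $C$ are independent of all three. We drop the index $j$.

*Step 1: a base point.* Put $\Xi=|\nabla^2F|+\sum|\nabla U_i|$. There is $q\in B_2$ with
$$|\mathcal G\cap B(q,\delta s)|\geq C^{-1}|B(q,\delta s)|,\qquad\operatorname{av}_{B(q,6s)}\Xi\le C .$$
Indeed, by Fubini and doubling, the first inequality holds for a definite proportion of $q\in B_2$. By Fubini and Markov's inequality, the second fails for a smaller proportion if its constant is large.

Define
$$\Omega_\rho=\{U\in W:d(q,\exp(U)q)\le\rho\}.$$
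These sets are symmetric, and $\Omega_\rho+\Omega_{\rho'}\subset\Omega_{\rho+\rho'}$.

*Step 2: a covering bound.* Let $U\in\Omega_{2s}$ with $|\ell(U)|\le\delta s$. By (T1), there are $x\in\mathcal G\cap B(q,\delta s)$ and $x'\in B(\exp(U)q,\delta s)$ joined by a geodesic $\gamma$ of length $L\le4s$ with
$$\int_\gamma\Xi\le C\delta^{-7}s\le\delta .$$
By hypotheses 1 and 2, $|F(x')-F(x)|\le C\delta s$. So Lemma 5.1 gives $L|dF(v)|\le C\delta s$ for the initial vector $v$.

Let $U'$ be the field given by hypothesis 3. Lemma 5.1 gives $d(\exp(LU')x,x')\le C\delta s$. Also $LU'\in D$ when $s$ is small. Hence
$$U\in\Omega_\rho+D,\qquad\text{where }\rho=C_1\delta s$$
and $C_1$ is a fixed constant.

The set $\ell(\Omega_s)$ lies in a ball of radius $Cs$ in a space of dimension at most $m$. Cut it into at most $C\delta^{-m}$ pieces of diameter at most $\delta s$, and apply the above to differences within each piece. We obtain:
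$$\Omega_s\text{ is covered by }C\delta^{-m}\text{ translates of }\Omega_\rho+D. \tag{5.1}$$

*Step 3: saturation.* Put $n=\lfloor1/(3C_1\delta)\rfloor\geq2$. We claim that for large $j$ there is $a\geq1$ with
$$naD\subset aD+\Omega_\rho. \tag{5.2}$$
Let $i_0$ bound the size of a $\rho$-separated subset of $B_3$. By doubling, $i_0$ can be chosen independently of $j$.

If (5.2) fails for $a=1,n,\dots,n^{i_0}$, choose $U^{(i)}\in n^{i+1}D\setminus(n^iD+\Omega_\rho)$ for $0\le i\le i_0$. The $i_0+1$ points $\exp(U^{(i)})q$ are $\rho$-separated. By Lemma 4.3 they lie in $B_3$ for large $j$. This contradiction proves (5.2).

*Step 4: Brunn–Minkowski.* Put $S=\Omega_{2\rho}+aD$. By (5.2), the $n$-fold sum satisfies
$$S+\dots+S\subset\Omega_{(2n+1)\rho}+aD\subset\Omega_s+aD .$$
By (5.1), this set is covered by $C\delta^{-m}$ translates of $\Omega_\rho+(a+1)D$. By (5.2), $\Omega_\rho+(a+1)D\subset S$.

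The image of $S$ in $W/\mathfrak k\cong\mathbb R^\kappa$ has nonempty interior. It is compact because $G$ acts properly. The Brunn–Minkowski inequality therefore gives $n^\kappa\le C\delta^{-m}$. Letting $\delta\to0$ yields $\kappa\le m$. ∎

### Proof of Theorem B

Normalise at scales $r_j\to\infty$. Let $\tau$ be a map whose components have the chosen basis of $\mathfrak p$ as gradients. Put $F_j=(\tau,\nu,\mu)$. Since $c=0$, this map is $W$-invariant, so hypothesis 1 holds with $m=0$. Hypothesis 2 follows from (3.4).

Where $\lambda>0$, the gradients of the components of $F_j$ span $W(x)^\perp$. So (N) gives hypothesis 3.

Hence $\kappa=0$. That is, $W=\mathfrak k$ and $\dim\mathfrak p=k$. The splittings follow from de Rham's theorem and the fact that cross products of parallel fields are parallel. If $k=3$, the basic fields form a parallel frame. ∎

## 6. Proof of Theorem A

Let $c\neq0$. Since $U_j\nu^i=c\delta^i_j$, we have $\Lambda=0$. Replace $M$ by its cover $N/\pi_1(T^3)$, so that $G$-invariant functions on $N$ descend to $M$.

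The main task is to show $\dim\mathfrak p\geq2$. **Assume for contradiction that $\dim\mathfrak p\le1$.** Then $\Theta\not\equiv0$, so $M$ is noncompact by Lemma 3.1.

### 6.1. Preliminaries

Suppose first that $V$ is bounded. The forms $|\cdot|_r^2$, $r\ge1$, are bounded below and have bounded determinant, so they are bounded above. By (3.3), all fields in $\mathcal H$ are bounded. By (T2) and polarisation,
$$\mathbb E_t\big|\langle E,E'\rangle-Q_\infty(E,E')\big|\to0\qquad(E,E'\in\mathcal H). \tag{6.1}$$
So a basis of $\mathcal H$ is linearly independent at some point.

If $\lambda\equiv0$, then $V$ is bounded, all orbits are associative, and all basic fields are tangent to them. By the previous paragraph, $\mathcal H=\mathfrak g$. Then $\mathfrak g$ is spanned by the gradients $\nabla\nu^i$, so $\mathfrak p=\mathfrak g$, contrary to assumption. Hence $\lambda\not\equiv0$.

Put $n=1+\dim\mathfrak p\in\{1,2\}$. Define $w:M\to\mathbb R^n$ as follows.

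- If $\mathfrak p=0$, let $w=\mu$.
- If $\dim\mathfrak p=1$, take $U_1,U_2\in W$ and a unit field $U_3=\nabla\tau\in\mathfrak p$. Let $w=(\mu,\ \nu^3-c\tau)$.

The components $w_a$ are invariant and harmonic, and
$$\langle\nabla w_a,\nabla w_b\rangle=\lambda^2\delta_{ab},\qquad|\nabla^2w|\le CV\sqrt\Theta. \tag{6.2}$$
By Corollary 4.2, every invariant Lipschitz harmonic function is an affine function of $w$.

Let $\Pi$ be the orthogonal projection onto the span of the $\nabla w_a$. It is unchanged by normalisation.

### 6.2. The heat kernel

Let $u=e^f$ be the heat kernel of $M$ based at the image of $p$, averaged over $T^3$. For invariant $F$ we have $\mathbb E_tF=\int_MFu$.

Let $\varrho$ be the distance from $p$ in $M$, let $B^M_r=\{\varrho<r\}$, and let $v(r)=|B^M_r|$. The orbit of $p$ is compact. So for large $t$, the Gaussian bounds and the gradient estimate of [SZ] give
$$-C-\frac{C\varrho^2}t\le f+\log v(\sqrt t)\le C-\frac{\varrho^2}{Ct},\qquad\sqrt t\,|\nabla f|\le C\Big(1+\frac{\varrho^2}t\Big). \tag{6.3}$$

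Define
$$\mathcal S(t)=-\mathbb E_tf,\qquad I(t)=\mathbb E_t|\nabla f|^2,\qquad J(t)=\mathbb E_t|\nabla^2f|^2 .$$
We have the pointwise identities
$$(\partial_t-\Delta)(uf)=-u|\nabla f|^2,\qquad(\partial_t-\Delta)(u|\nabla f|^2)=-2u|\nabla^2f|^2 .$$
Integrating them gives the usual entropy formulas (see [Ni]). Together with (6.3),
$$\mathcal S'=I,\qquad I'=-2J,\qquad I\le C/t,\qquad\mathcal S(t)=\log v(\sqrt t)+O(1), \tag{6.4}$$
where the derivatives are those of locally absolutely continuous functions. Lemma 3.1, applied to cutoffs of $\sqrt u$, gives $\mathbb E_t\Theta\le C/t$.

Call a sequence $t_j\to\infty$ *regular* if $t_j^2J(t_j)$ is bounded. By (6.4), every interval $[T,2T]$ with $T$ large contains a time with $t^2J(t)\le C$.

**Proposition 6.1.** *Along every regular sequence, $t\,\mathbb E_t|(1-\Pi)\nabla f|^2\to0$.*

*Proof.* By (6.3), it suffices to show that $\sqrt t\,|(1-\Pi)\nabla f|\to0$ in probability for the heat measure.

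**Case 1: $V$ is unbounded.** Suppose the claim fails. Then there are $R,\epsilon>0$ and a subsequence with the following property. After normalising $N$ at scale $R\sqrt{t_j}$, we have $|(1-\Pi)\nabla f|\geq\epsilon$ on a set $\mathcal G_j\subset B_1$ of definite proportion. By (N), we may also assume that $\lambda$ is bounded below on $\mathcal G_j$.

At $x\in\mathcal G_j$, decompose orthogonally
$$T_xN=W(x)\oplus\mathfrak p(x)\oplus\operatorname{im}\Pi\oplus H,\qquad\dim H=3-\dim\mathfrak p=\kappa .$$
All basic fields other than $\nabla\nu^1,\dots,\nabla\nu^\kappa$ are orthogonal to $H$. So $d\nu^1,\dots,d\nu^\kappa$ restrict to a uniformly nondegenerate basis of $H^*$.

Since $f$ is invariant, $(1-\Pi)\nabla f\in H$. Hence some coefficient of $df|_H$ in this basis is bounded away from zero. After shrinking $\mathcal G_j$ by a fixed factor and relabelling, it is the first coefficient. Then $df,d\nu^2,\dots,d\nu^\kappa$ is also a uniformly nondegenerate basis of $H^*$.

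Put
$$F_j=(\tau,\ w,\ f,\ \nu^2,\dots,\nu^\kappa),$$
omitting $\tau$ if $\mathfrak p=0$. Hypothesis 1 of Proposition 5.2 holds with $m=\kappa-1$. Hypothesis 2 follows from (3.4), (6.3), (T2) and regularity.

For hypothesis 3, let $v$ be a unit vector with $W(x)$-component $v_W$. The values $d\tau(v)$ and $dw(v)$ control its components in $\mathfrak p(x)$ and $\operatorname{im}\Pi$. Moreover $df(v_W)=0$, and $d\nu^i(v_W)\to0$ because the normalised $c$ tends to zero. Therefore
$$|v-v_W|\le C|dF_j(v)|+o(1).$$
Proposition 5.2 now gives $\kappa-1\geq\kappa$, which is absurd.

**Case 2: $V$ is bounded.** Let $E\in\mathcal H$ be $Q_\infty$-orthogonal to all $\nabla w_a$. We first show that
$$\sup_h|\mathbb E_T[Eh]|\to0\qquad(T\to\infty), \tag{6.5}$$
where $h$ ranges over smooth bounded invariant functions with $|\nabla h|\le1$.

Suppose instead that $\mathbb E_{T_j}[Eh_j]\geq\epsilon>0$ with $T_j\to\infty$. Put $Z_{j,s}=\nabla P_{T_j-s}h_j$. For constants $a,b$, the function $|a\nabla P_th_j+bE|^2$ is a bounded subsolution of the heat equation. Hence the $Q_s$-Gram matrix of the pair $(Z_{j,s},E)$ is nondecreasing in $s$. Cauchy–Schwarz for its increment from $s$ to $T_j$ gives
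$$Q_s(Z_{j,s},E)\geq\epsilon-\big(Q_\infty(E)-Q_s(E)\big)^{1/2}.$$

By (T3) and elliptic estimates, a subsequence of $Z_{j,s}$ converges locally uniformly to $\nabla h$. Here $h$ is invariant, Lipschitz, harmonic, and independent of $s$. Letting $j\to\infty$ and then $s\to\infty$ gives $Q_\infty(\nabla h,E)\geq\epsilon$. But $h$ is an affine function of $w$. This contradiction proves (6.5).

Now take $t$ in a regular sequence, and put $\psi=\sqrt t\,E(u)$ on $M$. Since $|\nabla E|\le C\sqrt\Theta$,
$$\|\nabla\psi\|_{L^1}\le C\sqrt t\;\mathbb E_t\big[\sqrt\Theta\,|\nabla f|+|\nabla^2f|+|\nabla f|^2\big]\le C/\sqrt t .$$
Fix $\delta>0$ and let $h=P_{\delta t}(\operatorname{sign}\psi)$, so that $|\nabla h|\le(\delta t)^{-1/2}$. By (T3), $\operatorname{div}E=0$ and (6.5),
$$\|\psi\|_{L^1}\le\int_Mh\psi+C\sqrt\delta=-\sqrt t\,\mathbb E_t[Eh]+C\sqrt\delta=o(1)+C\sqrt\delta .$$
Thus $\sqrt t\,\mathbb E_t|Ef|\to0$.

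Apply this to a $Q_\infty$-orthonormal basis of the complement of the $\nabla w_a$ in the 7-dimensional space $\mathcal H$. By (6.1), outside a set of probability $o(1)$, these fields are within $o(1)$ of an orthonormal basis of $\ker\Pi$. The claim follows. ∎

### 6.3. Decay of the energy

**Proposition 6.2.** *$r^2\operatorname{av}_{B^M_r}\Theta\to0$ as $r\to\infty$.*

*Proof.* If $V$ is bounded, then $A$ is bounded and $\det A\geq c^2$. So $\Theta\le C\sum|\nabla U_i|^2$. The claim follows from (4.1), which holds equally on $M$.

Suppose $V$ is unbounded. Consider the smooth symmetric tensor
$$\widetilde\Pi=V^{-2}\sum_adw_a\otimes dw_a=(1-c^2/V^2)\,\Pi .$$
By (3.3), $c/V\to0$ in probability for the heat measure. So Proposition 6.1 also holds with $\widetilde\Pi$ in place of $\Pi$.

Let $\Pi_{\mathfrak g}$ be the projection onto the orbit directions. From (6.2), harmonicity of $w$, and invariance of $f$,
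$$\operatorname{div}\widetilde\Pi=(n-2\widetilde\Pi)\nabla\log V,\qquad\langle\Pi_{\mathfrak g},\nabla^2f\rangle=\langle\nabla\log V,\nabla f\rangle .$$
Integration by parts gives
$$\mathbb E_t\langle\widetilde\Pi+(n-2)\Pi_{\mathfrak g},\nabla^2f\rangle=-I+\mathbb E_t\big\langle\nabla f-2\nabla\log V,\ (1-\widetilde\Pi)\nabla f\big\rangle .$$
Since $I+\mathbb E_t\Theta\le C/t$, the last term is $o(1/t)$ along regular sequences. We also have $\mathbb E_t\Delta f=-I$.

Define
$$\Sigma=\widetilde\Pi\quad\text{if }n=2,\qquad\Sigma=\tfrac12(1+\widetilde\Pi-\Pi_{\mathfrak g})\quad\text{if }n=1 .$$
In the first case $|\Sigma|^2\le2$. In the second, the eigenvalues are $0,0,0,\frac12,\frac12,\frac12$ and one number in $[\frac12,1]$, so again $|\Sigma|^2\le2$. In both cases $\mathbb E_t\langle\Sigma,\nabla^2f\rangle=-I+o(1/t)$ along regular sequences.

Put $y=tI$. By Cauchy–Schwarz,
$$y^2\le2t^2J+o(1).$$
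This holds for all $t\to\infty$: as $y$ is bounded, any sequence violating it would be regular. By (6.4),
$$ty'=y-2t^2J\le y-y^2+o(1).$$
Hence $\limsup y\le1$. Integrating $\mathcal S'=y/t$ gives, for each $\epsilon>0$,
$$v(Lr)\le CL^{2+\epsilon}v(r)\qquad(L\geq1,\ r\geq r(\epsilon)),$$
with $C$ independent of $\epsilon$.

Apply Lemma 3.1 to the logarithmic cutoff between radii $r$ and $Lr$, with $L\ge2$. Summing over dyadic annuli gives
$$\limsup_{r\to\infty}\ r^2\operatorname{av}_{B^M_r}\Theta\le\frac{CL^\epsilon}{\log L}.$$
Let $\epsilon\to0$ and then $L\to\infty$. ∎

### 6.4. Properness

**Proposition 6.3.** *The map $w:M\to\mathbb R^n$ is proper.*

*Proof.* All balls in this proof are in $M$. Suppose $r_j=\varrho(z_j)\to\infty$ while $w(z_j)$ stays bounded. By (6.3), we can fix a small $\epsilon>0$ and a regular sequence $t_j\in[\epsilon r_j^2,2\epsilon r_j^2]$ such that $f=f(\cdot,t_j)$ satisfies
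$$f(p)-f(z_j)\geq1 .$$
Divide distances by $r_j$. Then $|\nabla f|\le C$ on $B_4$, and Proposition 6.1 gives $\operatorname{av}_{B_4}|(1-\Pi)\nabla f|\to0$.

Multiply $w$ by a constant so that $\sup_{B_2}|\nabla w_a|=1$. Then $w(z_j)-w(p)\to0$. In the original units, Lemma 3.2 and $V^2=\lambda^2+c^2$ give $\sup_{B_{4r}}V\le C\sup_{B_{2r}}\lambda$ for large $r$. So (6.2) and Proposition 6.2 give, in the new units,
$$\sup_{B_4}|\nabla w|\le C,\qquad\operatorname{av}_{B_4}|\nabla^2w|\to0 .$$
By the mean value inequality, $\operatorname{av}_{B_4}|\nabla w_a|^2\geq1/C$. By the Poincaré inequality, $|\nabla w_a|\geq1/C$ outside a subset of $B_4$ of proportion $o(1)$.

Fix a small $\delta>0$. By (T1), there is a geodesic $\gamma$ from some $x\in B(p,\delta)$ to some $x'\in B(z_j,\delta)$ with
$$|\nabla w_a(x)|\geq1/C,\qquad\int_\gamma\big(|\nabla^2w|+|(1-\Pi)\nabla f|\big)=o(1).$$
Since $|w(x')-w(x)|\le C\delta+o(1)$, we get $|dw(\dot\gamma)|\le C\delta+o(1)$ along all of $\gamma$. Also $|\nabla w_a|$ stays bounded below along $\gamma$, so $|\Pi\dot\gamma|\le C\delta+o(1)$. Therefore
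$$1-C\delta\le|f(x')-f(x)|\le\int_\gamma\big(|(1-\Pi)\nabla f|+C|\Pi\dot\gamma|\big)\le C\delta+o(1).$$
As $C$ is independent of $\delta$, this is a contradiction. ∎

### 6.5. Conclusion

By Proposition 6.3, $w_*(\lambda^2\,d\mathrm{vol})$ is a Radon measure on $\mathbb R^n$. For $\zeta\in C_c^\infty(\mathbb R^n)$, (6.2) and harmonicity of $w$ give
$$\Delta(\zeta\circ w)=\lambda^2\,(\Delta\zeta)\circ w .$$
So this measure is a nonnegative harmonic distribution, and hence a constant multiple of Lebesgue measure. Lemma 3.1 then gives
$$\int_M\Theta\,(\zeta\circ w)^2\le C\int_{\mathbb R^n}|\nabla\zeta|^2 .$$
Since $n\le2$, we can take $\zeta=1$ on any given ball with arbitrarily small Dirichlet energy. Thus $\Theta\equiv0$, a contradiction. We have proved that $\dim\mathfrak p\geq2$.

Choose orthonormal $U_1,U_2\in\mathfrak p$. Choose $U_3\in\mathfrak g$ orthogonal to both and scaled so that $c=1$. The parallel fields $U_1,U_2,U_1\times U_2$ span an associative distribution. De Rham's theorem gives $N=\mathbb R^3\times Y$, with these fields equal to $\partial_1,\partial_2,\partial_3$. The form $\varphi$ then has the stated shape, with $\omega_i$ a parallel hyperkähler triple.

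The field $K=U_3-\partial_3$ is orthogonal to the $\partial_i$, commutes with them, and preserves $\varphi$. So it is a triholomorphic Killing field on $Y$. Since $V^2=1+|K|^2$, the associative orbits are those over the zeros of $K$.

Finally, suppose $K$ has no zeros. As $\nabla K\in\mathfrak{su}(2)$, we have $4|\nabla_KK|^2=|\nabla K|^2|K|^2$. Hence
$$\Delta|K|^{-2}=-2|K|^{-4}|\nabla K|^2+8|K|^{-6}|\nabla_KK|^2=0 .$$
A positive harmonic function is constant, so $|K|$ is constant and $\nabla K=0$. Then $K$ and its images under the three complex structures form a parallel frame on $Y$, and $M$ is flat. ∎

**Remark.** Theorem A holds for any three commuting fields that preserve $\varphi$ and have $c\ne0$, whether or not they generate a torus. Indeed, $U_j\nu^i=c\delta^i_j$ shows that they generate a free proper $\mathbb R^3$-action on $N$. So the theorem applies to $N/\mathbb Z^3$.

## 7. Proof of Theorem C

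Let $\Gamma$ be a lattice in the factor $\mathbb R^k$ of $G$. Then $N/\Gamma$ has an effective action of the torus $G/\Gamma$, with invariant multi-moment map $\Phi=(\nu,\mu)$. By [MS, Theorem 4.5], the induced map $\bar\Phi:N/G\to\mathbb R^4$ is a local homeomorphism. Arrange that $\Phi(p)=0$.

*Scales of small energy.* Restrict $Q_t$ to $\mathfrak g$. By (3.3), $\det Q_{r^2}\le CV(x_r)^2$. The growth hypothesis therefore gives arbitrarily large $t$ with
$$\det Q_{2t}\le4^{\varepsilon_0}\det Q_t .$$
Since $Q_{2t}\geq Q_t$, this implies $Q_{2t}\le4^{\varepsilon_0}Q_t$.

Normalise at such a scale $r=\sqrt t$. By (4.1) and (3.4),
$$\operatorname{av}_{B_4}\Big(\sum|\nabla U_i|+|\nabla^2\Phi|\Big)\le C\sqrt{\varepsilon_0},$$
with $C$ universal. Recall that $V=|\nabla\mu|$. By (3.3) and the Poincaré inequality, $V\geq1/C$ outside a subset of $B_1$ of proportion at most $C\sqrt{\varepsilon_0}$.

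*A lower bound on the unit sphere.* A point at distance 1 from $[p]$ in $N/G$ has a representative $z$ with $d(z,p)=d(z,Gp)=1$. Let $\delta$ be small, and let $\varepsilon_0$ be small in terms of $\delta$. By (T1), there is a geodesic $\gamma$ from some $x\in B(p,\delta)$ to some $x'\in B(z,\delta)$ with
$$V(x)\geq1/C,\qquad\int_\gamma\Big(\sum|\nabla U_i|+|\nabla^2\Phi|\Big)\le\delta .$$

Let $L$ be its length and $v$ its initial vector. Choose $U\in\mathfrak g$ such that $U(x)$ is the projection of $v$ to the orbit. Then $U$ has bounded coefficients and $|v-U(x)|\le C|d\Phi(v)|$. Lemma 5.1 gives
$$1-2\delta\le d(\exp(LU)x,x')\le C|\Phi(x')-\Phi(x)|+C\delta\le C|\Phi(z)|+C\delta .$$
Fix $\delta$ and then $\varepsilon_0$ to be sufficiently small universal constants. We obtain $|\bar\Phi|\geq b>0$ on the unit sphere about $[p]$, with $b$ universal.

*Global invertibility.* Let $O_r$ be the component of $\{|\bar\Phi|<b\}$ containing $[p]$. It lies in the unit ball, which has compact closure. So $\bar\Phi$ is a proper local homeomorphism from $O_r$ to a Euclidean ball. It is therefore a covering map, and hence a homeomorphism.

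Since $|\cdot|_1\le C|\cdot|_r$, the normalised multi-moment map is the original one composed with a linear isomorphism of norm $O(1/r)$. So any given compact subset of $\mathbb R^4$ lies in the original image $\bar\Phi(O_r)$ for all large chosen $r$. Likewise, any given compact connected subset of $N/G$ containing $[p]$ lies in $O_r$ for all large chosen $r$. Thus $\bar\Phi:N/G\to\mathbb R^4$ is bijective, and hence a homeomorphism.

*Flatness.* Suppose all orbits are 3-dimensional. Then the basic fields form a global invariant frame, so $G$ acts freely. The principal $G$-bundle $N\to\mathbb R^4$ is trivial. Since $N$ is simply connected, $G=\mathbb R^3$, that is, $k=3$. By Theorem B, $M$ is flat. ∎
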